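# The Approximation Threshold of Signaling in Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Celli, Marchesi and Gatti proved that optimal signaling in asymmetric affine network congestion games is NP-hard, and asked how well it can be approximated. We show that the threshold is exactly (7+2√7)/6 ≈ 2.0486. For polynomial costs of every degree d, we determine the best guarantee relative to the social optimum that a polynomial-time sender can achieve. It is (1+o(1))·B_{d+1}·ln d, where B_{d+1} is the Bell number. This is exponentially better than the price of anarchy, and worse than optimal taxes by a factor asymptotic to ln d. The same thresholds hold for correlated and coarse correlated equilibria. Our method also gives the exact price of stability for every class of positive nondecreasing cost functions closed under scaling.

## 1. Introduction

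### Model

A congestion game has n players, each choosing a set of resources. Strategies are either listed explicitly or, in a *network game*, are all paths between the player's source and sink in a directed graph.

In a profile s, resource e has load n_e(s), and player i pays C_i(s) = Σ_{e∈s_i} c_e(n_e(s)). The social cost is SC(s) = Σ_i C_i(s). The game has *degree d* if every c_e is a polynomial of degree at most d with nonnegative coefficients.

In a Bayesian game, the costs depend on a state θ drawn from an explicitly given prior. A *signaling scheme* draws a profile in each state and privately recommends to each player her own strategy.

- The scheme is *ex ante persuasive* if no player gains by switching to a fixed strategy.
- It is *ex interim persuasive* if no player gains by any deviation that depends on her recommendation.

With one state, these are the coarse correlated equilibria (CCE) and the correlated equilibria (CE). Algorithms output schemes as explicit lists of profiles and probabilities. Write OPT = E_θ min_s SC_θ(s). This is a lower bound on the cost of every scheme.

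### Previous results

Castiglioni et al. [1] compute an optimal ex ante scheme in symmetric affine network games. They prove NP-hardness in the asymmetric case and leave approximation open.

The best previous guarantee we know for persuasive schemes comes from computing an arbitrary equilibrium in each state [5,6] and applying the price of anarchy [2,3,4]. This gives 5/2 for affine costs and e^{d+o(d)}B_{d+1} for degree d.

Paccagnan and Gairing [7] show that OPT is NP-hard to approximate within any factor below B_{d+1}, which is 2 for affine costs. They also show that efficiently computable *taxes* attain this factor up to any ε > 0. This leaves open what information alone can attain.

The price of stability is known exactly for affine costs [2,8] and polynomial costs [9]. For more general classes, [10] gives upper and lower bounds that need not match.

### New results

Let Φ_c(k) = c(1)+…+c(k). A *type* is a triple τ = (c,k,o), where c is a cost function and k,o ≥ 0 are integers. Think of k as a resource's load at equilibrium and o as its load at the optimum.

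A *template* w puts nonnegative weights w_τ on finitely many types. With all random variables independent, define

$$A=\sum_\tau w_\tau\,k\,c(k),\qquad Z=\sum_\tau w_\tau\,o\,c(o),$$

$$F(p)=\sum_\tau w_\tau\,\mathbb E\,\Phi_c\big(\mathrm{Bin}(k,1-p)+\mathrm{Poi}(op)\big),$$

$$H(p)=\sum_\tau w_\tau\,\mathbb E\,\Phi_c\big(\mathrm{Bin}(k,1-p)+\mathrm{Bin}(o,p)\big).$$

Call w *admissible* if F(p) ≥ F(0) for all p ∈ [0,1]. Set

$$\rho_d=\sup\{A/Z:\ w\text{ admissible},\ Z>0,\ \text{all }c\in\{1,x,\dots,x^d\}\}.$$

**Theorem 1 (algorithm).** Fix d ≥ 1 and ε > 0. Given a Bayesian congestion game of degree d, one can compute in polynomial time a scheme of expected cost at most (ρ_d+ε)·OPT.

- With explicit strategies, the scheme is exactly ex interim persuasive.
- In network games, it is exactly ex ante persuasive, and the players' total gain from ex interim deviations is at most ε·OPT.

**Theorem 2 (hardness).** Fix d ≥ 1 and ε > 0. The following hold even for acyclic network games with one state and a bounded number of paths per player.

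(a) Unless P = NP, no polynomial-time algorithm always finds an ex ante persuasive scheme of cost at most (ρ_d−ε)·OPT.

(b) The cost of an optimal ex ante scheme, and that of an optimal ex interim scheme, are NP-hard to approximate within ρ′_d−ε. Here ρ′_1 = ρ_1, and ρ′_d = ρ_d − 2^{1−d}(ρ_d−B_{d+1}) for d ≥ 2.

**Theorem 3 (the constants).** We have ρ_1 = (7+2√7)/6. As d → ∞, ρ_d = (1+o(1))·B_{d+1}·ln d.

| Guarantee relative to OPT | Affine costs | Degree d |
|---|---|---|
| Previous algorithm | 2.5 | e^{d+o(d)}B_{d+1} |
| Previous hardness | 2 | B_{d+1} |
| **This paper (tight)** | **2.0486…** | **ρ_d ∼ B_{d+1} ln d** |

The main lemma behind Theorem 2 also gives a price-of-stability counterpart of Roughgarden's robustness theorem [4].

**Theorem 4 (price of stability).** Let 𝒞 be any class of positive nondecreasing cost functions closed under positive scaling. Over congestion games with costs in 𝒞, the supremum of (cost of the best equilibrium)/OPT equals

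$$\sup\{A/Z:\ H(p)\ge H(0)\text{ on }[0,1],\ Z>0,\ \text{all }c\in\mathcal C\}.$$

The value is the same for pure Nash, mixed Nash, correlated and coarse correlated equilibria.

**Scope.** Relative to OPT, our threshold is exact for every d. Relative to the optimal scheme, it is exact for affine costs, the setting of [1]. For d ≥ 2 the gap between ρ′_d and ρ_d remains. We do not address the conjecture of [19] on exactly optimal CE in symmetric games.

**Ideas used from elsewhere.** Poisson rounding follows [7,11], and [12] applies [7] to the potential. Lemma 5 extends the ellipsoid method of [5,6]. The random tuples in Lemma 6 were introduced in [13] for a different purpose. The use of partition systems follows [7,14]. The network embedding combines the coordinate-labeling idea of [17] with low discrepancy on cylinder intersections [16].

## 2. Preliminaries

Rosenthal's potential is Φ(s) = Σ_e Φ_{c_e}(n_e(s)). A unilateral deviation changes it by exactly the change in the deviator's cost. If c is nondecreasing, then Φ_c is convex. For degree-d costs,

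$$\Phi_c(k)\le k\,c(k)\le(d+1)\Phi_c(k),\qquad \Phi_c(k+l)\le 2^{d+1}\big(\Phi_c(k)+\Phi_c(l)\big).$$

**Convex comparison.** Let Y, Y′ be independent nonnegative integer random variables with EY = m ≤ 1. For convex g,

$$\mathbb E\,g(Y'+\mathrm{Bern}(m))\le \mathbb E\,g(Y'+Y).\tag{1}$$

This follows from g(y′+y) ≥ g(y′) + y·(g(y′+1)−g(y′)).

**A first bound.** Let Ψ_d = E Φ_{x^d}(Poi(1)). The function m ↦ E Φ_{x^j}(Poi(m)) vanishes at 0 and has derivative E(Poi(m)+1)^j. It is therefore a polynomial of degree j+1 with nonnegative coefficients. Hence F(1) ≤ Ψ_d Z for every degree-d template. For admissible templates, A ≤ (d+1)F(0) ≤ (d+1)F(1), so

$$\rho_d\le(d+1)\Psi_d.\tag{2}$$

**Perturbation.** For degree-d templates, F and H are polynomials of degree at most d+1. Call a template

- *strict* if its weights are rational and the polynomial (F(p)−F(0))/p is positive on [0,1];
- *stable* if the polynomial (H(p)−H(1))/(1−p) is positive on [0,1].

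The type (1,0,1), with constant cost 1, has F(p) = H(p) = p, A = 0 and Z = 1. By adding a little of it and rounding the weights, we can make any admissible template strict, with arbitrarily small changes to A, Z, F and H. Small changes preserve stability.

The same applies to *limit templates*, meaning limits of (A,Z,F,H) along a sequence of templates. We may therefore use admissible limit templates in lower bounds.

## 3. The algorithm

The first step is to reach an exact equilibrium while barely raising the potential.

**Lemma 5.** Given a profile b and a rational η > 0, one can compute in polynomial time a CE 𝒟 with E_𝒟 Φ ≤ Φ(b)+η. For network games the same holds with CCE in place of CE.

*Proof.* We prove the bound with 8η, which suffices by rescaling.

With explicit strategies, let K be the cone of nonnegative weights y_i(a,a′), one for each player i and pair of her strategies. Put

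$$R_y(s)=\sum_i\sum_{a'}y_i(s_i,a')\big(C_i(s)-C_i(a',s_{-i})\big).$$

For networks, let K consist of one nonnegative source–sink flow y_i per player, of any value |y_i| ≥ 0. Put

$$R_y(s)=\sum_i\Big(|y_i|\,C_i(s)-\sum_e y_{i,e}\,c_e(n_e(s_{-i})+1)\Big).$$

In both cases, 𝒟 is an equilibrium of the required kind exactly when E_𝒟 R_y ≤ 0 for all y ∈ K.

*An oracle.* Given y ∈ K, we find a profile s with Φ(s)+R_y(s) ≤ Φ(b)+7η.

Start at b and let the players follow independent continuous-time Markov chains. With explicit strategies, player i jumps from a to a′ at rate y_i(a,a′). For networks, decompose y_i into polynomially many paths and cycles, and let her jump to each path at a rate equal to its weight.

Let L be the joint generator. The potential property gives R_y ≤ −LΦ, since discarding cycles only increases R_y. Let g(t) be the expected potential at time t. The law at time t is a product distribution, under which

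$$\mathbb E[\Phi+R_y]\le g(t)-g'(t).$$

Its marginals come from exponentials of rate matrices of polynomial size. For t of polynomial bit length, scaling and repeated squaring compute them to exponentially small error in polynomial time. Expectations of Φ and R_y under product distributions are computed by dynamic programming on each resource's load.

We have |g″| ≤ ‖L‖²_∞ max Φ. Choose δ ≤ 1 of polynomial bit length with δ|g″| ≤ η everywhere. Let g̃ be a deterministic approximation of g within ηδ, and set

$$G(j)=\tilde g(j\delta)+j\eta\delta.$$

Since g ≥ 0, we have G(J) ≥ G(0) for J = ⌈Φ(b)/(ηδ)⌉+2.

Bisect {0,…,J}, maintaining l < r with G(l) ≤ min(G(0),G(r)). Move l to the midpoint if the value there is at most G(l), and otherwise move r. We end with G(l) ≤ G(0) and G(l) ≤ G(l+1). Therefore

$$g(l\delta)\le\Phi(b)+2\eta,\qquad g'(l\delta)\ge-4\eta.$$

Round the marginals at time lδ to rationals, losing at most η. The method of conditional expectations now produces s.

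*From the oracle to an equilibrium.* The oracle finds a violated constraint, for any candidate y, in the system

$$y\in K,\qquad \Phi(s)+R_y(s)\ge\Phi(b)+8\eta\quad\text{for all }s.$$

The ellipsoid method [18] therefore finds polynomially many profiles whose constraints are already infeasible over K. By Farkas' lemma there are weights q_s ≥ 0 on these profiles with

$$\sum_s q_sR_y(s)\le0\ \ \text{for all }y\in K,\qquad \sum_s q_s\big(\Phi(b)+8\eta-\Phi(s)\big)>0.$$

A linear program of polynomial size finds such weights. Normalizing them gives 𝒟. ∎

**Proof of Theorem 1.** We treat each state separately. The incentive inequalities and cost bounds can then be averaged over states.

*Relaxation.* Choose mixed strategies x_i minimizing Σ_e Ŝ_e(x_e). Here x_e is the expected load, and Ŝ_e is the piecewise linear interpolation of k·c_e(k). This is a linear program. For networks, use unit flows, remove cycles and decompose into paths. The optimal value Z is at most OPT.

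For a profile s, obtain s^p by letting each player independently redraw her strategy from x_i with probability p. For a distribution 𝒟, let f(p) = E_{s∼𝒟} Φ(s^p).

Associate a template with 𝒟 as follows. For each s and each monomial αx^j of each c_e, put weight α·𝒟(s) on the types (x^j, n_e(s), o). Split this weight between o = ⌊x_e⌋ and o = ⌊x_e⌋+1 so that o has mean x_e. This template has A = E_𝒟 SC, its Z is the value of the linear program, and

$$F(0)=f(0),\qquad F(p)\ge f(p).\tag{3}$$

To see the inequality, use (1) to replace player i's contribution to the load of e by

$$\mathrm{Bern}\big((1-p)\mathbf 1_{e\in s_i}\big)+\mathrm{Poi}\big(p\,\Pr\nolimits_{a\sim x_i}[e\in a]\big).$$

Then use that EΦ_c(Y+Poi(m)) is convex in m.

*Descent.* By (3), f(1) ≤ Ψ_d Z. Conditional expectations therefore give a profile b with Φ(b) ≤ Ψ_d Z. If Z = 0, then b costs nothing and we output it.

Otherwise let 1/δ be a large integer, put η = δ²Z/n, and repeat the following steps.

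1. Apply Lemma 5 to b and η, obtaining 𝒟.
2. Consider two kinds of modification of s ∼ 𝒟: replacing s by s^p, for some p ∈ {δ,2δ,…,1}; or letting one fixed player best-respond to the others' strategies.
3. If none lowers the expected potential by more than 2η, output 𝒟. Otherwise derandomize one that does, obtaining a new b.

Each nonfinal round lowers Φ(b) by more than η. So there are O(n/δ²) rounds.

*Analysis.* At termination, the players' total expected gain from best responses is at most 2nη ≤ 2δ²·OPT. This bounds their ex interim gains.

The function f is a polynomial of degree at most d+1. On [0,1],

$$0\le f\le 2^{d+1}(f(0)+f(1))=O_d(Z).$$

By equivalence of norms on such polynomials, |f″| = O_d(Z) on [0,1].

At the grid points, f(p) ≥ f(0)−2δ²Z. The error of linear interpolation is O_d(δpZ) on [0,δ] and O_d(δ²Z) elsewhere. Hence, for some C = C(d),

$$f(p)-f(0)\ge-C\delta Zp\qquad\text{for all }p\in[0,1].$$

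By (3), adding weight CδZ on the type (1,0,1) makes the template admissible. Thus E_𝒟 SC ≤ ρ_d(1+Cδ)Z. Taking δ small completes the proof. ∎

## 4. Unraveling, and the price of stability

Admissibility only says that a *random* set of deviators cannot lower the potential. Our lower bounds must exclude every competing equilibrium. This section bridges the two.

**Lemma 6.** For every M and ξ ∈ (0,1) there are N and a random tuple T_1<…<T_M in [N], with rational probabilities, satisfying the following.

(a) For all z: [N] → [0,1] and u: [N]² → [0,1], there is a nonnegative measure ν on [0,1] such that, for all j and all J ⊆ {j+1,…,M},

$$\Big|\mathbb E\Big[z(T_j)\prod_{l\in J}u(T_j,T_l)\Big]-\int p^{|J|}\,d\nu\Big|\le\xi.$$

(b) For all u: [N] → [0,1], there is a probability measure ν on [0,1] such that, for all J ⊆ [M],

$$\Big|\mathbb E\prod_{l\in J}u(T_l)-\int p^{|J|}\,d\nu\Big|\le\xi.$$

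*Proof.* Take M′ ≥ 2M²/ξ. We first find a random tuple T_0<…<T_{M′} such that any two subtuples T_J, T_{J′} of equal length are within ξ/2 in total variation. Such tuples are constructed in [13]; here is a short existence proof.

For each such pair (J,J′), fix a [0,1]-valued test function φ_{J,J′} on the |J|-subsets of [N]. Color each subset by the finely rounded values of all applicable tests. The number of colors does not depend on N. For large N, Ramsey's theorem gives an (M′+1)-set whose subsets of each size are monochromatic. On this set,

$$\sum_{J,J'}\big(\varphi_{J,J'}(T_J)-\varphi_{J,J'}(T_{J'})\big)\le\xi/4.$$

By the minimax theorem, one distribution achieves this in expectation against all tests simultaneously. Its total variation distances then sum to at most ξ/4. Perturb it to make the probabilities rational.

For (a), put P = (1/M′) Σ_{l≥1} u(T_0,T_l) and ν(·) = E[z(T_0)·1{P∈·}]. Replacing (T_j,T_J) by (T_0,T_{J′}), for any J′ ⊆ [M′] with |J′| = |J|, changes the expectation by at most ξ/2. The average of ∏_{l∈J′} u(T_0,T_l) over all such J′ is within M²/M′ of P^{|J|}, by comparing sampling with and without replacement.

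Part (b) is the same argument with P = (1/M′) Σ_{l≥1} u(T_l). ∎

**Lemma 7 (unraveling).** Let f: [0,1]^M → ℝ be affine in each coordinate, with f(p,…,p) ≥ f(0,…,0) for all p. Take T from Lemma 6. There are rationals γ_t > 0 with Σ_t γ_t = O_f(ξ) such that

$$V(u)=\mathbb E\,f(u_{T_1},\dots,u_{T_M})+\sum_{t=1}^N\gamma_tu_t$$

satisfies ∂_tV(u) > 0 whenever u ∈ [0,1]^N and u_1 = … = u_{t−1} = 0.

*Proof.* Let u^t minimize ∂_t E f(u_T) subject to u_1 = … = u_{t−1} = 0, and let m_t be the minimum. Put z(t) = 1{m_t<0} and u(t,t′) = u^t_{t′}.

Since T is increasing and ∂_j f does not depend on coordinate j,

$$\sum_t\min(m_t,0)=\sum_j\mathbb E\Big[z(T_j)\,\partial_jf\big(0,\dots,0,u(T_j,T_{j+1}),\dots,u(T_j,T_M)\big)\Big],$$

where the first j arguments are zero. Expand ∂_j f into monomials and apply Lemma 6(a). Up to an error O_f(ξ), the right side equals

$$\int\sum_j\partial_jf(\underbrace{0,\dots,0}_{j},p,\dots,p)\,d\nu(p).$$

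For p > 0 the integrand telescopes to (f(p,…,p)−f(0,…,0))/p ≥ 0. By continuity it is also nonnegative at p = 0.

Hence Σ_t max(−m_t,0) = O_f(ξ). Take γ_t slightly larger than max(−m_t,0). ∎

**Proof of Theorem 4.** It suffices to prove the upper bound for pure equilibria and the lower bound for CCE.

*Upper bound.* Let s minimize Φ, so that s is a pure Nash equilibrium. Let s* be a social optimum. Use the template with one unit of weight on (c_e, n_e(s), n_e(s*)) for each e.

Obtain s^p by switching each player to her strategy in s* independently with probability p. Then

$$H(0)=\Phi(s)\le\mathbb E\,\Phi(s^p)\le H(p).$$

The last step applies (1) to players who use a resource in both profiles. Finally, A/Z = SC(s)/OPT.

*Lower bound.* Take a template with H(p) ≥ H(0). Apply Lemma 7 to

$$f(u)=\sum_\tau w_\tau\,\mathbb E\,\Phi_c\Big(\sum_{j\le o}\mathrm{Bern}(u_j)+\sum_{j=o+1}^{o+k}\mathrm{Bern}(1-u_j)\Big).$$

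Create N players, each with strategies 0 and 1. For each type τ and each outcome of T, create a resource with cost w_τ·Pr[T]·c. Put it in strategy 1 of players T_1,…,T_o and in strategy 0 of players T_{o+1},…,T_{o+k}. Add to strategy 1 of player t a private resource of cost γ_t.

The potential of this game is V. Once players 1,…,t−1 play 0, strategy 0 is strictly dominant for player t. By induction on t, the only CCE is the all-zero profile, which costs A. The all-one profile costs Z+O(ξ). Let ξ → 0. ∎

## 5. The reduction

We use the standard hardness of Label Cover [14,15]. An instance consists of a biregular bipartite graph (U,U′), alphabets Σ and Σ′, and a map π_{vr}: Σ → Σ′ for each edge vr. A labeling satisfies the edge if π_{vr} maps the label of v to the label of r.

For every η > 0, with degrees and alphabet sizes bounded in terms of η, it is NP-hard to distinguish the following cases.

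- **YES:** some labeling satisfies every edge.
- **NO:** every labeling satisfies at most an η fraction of the edges.

Call a family of games *bounded* if the following are all bounded by constants: strategies per player, resources per strategy, possible users per resource, and the sum of all cost coefficients.

**Proposition 8.** Fix a strict degree-d template and ε > 0. Label Cover reduces in polynomial time to bounded degree-d games in which each player's strategies are pairwise disjoint, with these guarantees.

- In the YES case, some profile costs at most Z+ε. If the template is stable, some pure Nash equilibrium does.
- In the NO case, there are bounded weights μ_i ≥ 0 and strategies 0_i such that every profile s satisfies

$$\Xi(s):=SC(s)+\sum_i\mu_i\big(C_i(s)-C_i(0_i,s_{-i})\big)\ge A-\varepsilon.\tag{4}$$

Averaging (4) shows that in the NO case every CCE costs at least A−ε.

### 5.1 Construction

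Choose a positive integer h that is at least every o in the template, and let M = h + max k. Define

$$f_\tau(u)=\mathbb E\,\Phi_c\Big(\sum_{j\le h}\mathrm{Bern}(ou_j/h)+\sum_{j=h+1}^{h+k}\mathrm{Bern}(1-u_j)\Big),\qquad f=\sum_\tau w_\tau f_\tau.$$

The polynomial f(p,…,p) has degree at most d+1, equals F(0) at p = 0, and tends to F as h → ∞. By strictness, we can fix h so that Lemma 7 applies. Take T, N, γ and V from that lemma.

The remaining constants are fixed in this order: the accuracy ξ, weights λ_1,…,λ_N, the soundness η, and a number of copies Q ≥ |Σ|.

The players are the triples (t,v,q) ∈ [N]×U×[Q]. We call t the player's *level*. Each player has a strategy 0 and one strategy for each label ℓ ∈ Σ. Each label strategy contains a private resource of constant cost γ_t/(|U|Q).

For each type τ = (c,k,o), consider the following random experiment.

1. Draw T, a uniform r ∈ U′, and independent uniform neighbors v_1,…,v_{h+k} of r.
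2. For each ℓ′ ∈ Σ′, draw an independent uniform o-subset χ(ℓ′) of [h].
3. For each j ≤ h, draw a uniform injection β_j: Σ → [Q]. For each h < j ≤ h+k, draw a uniform q_j ∈ [Q].

Each outcome gives a resource of cost w_τ·Pr[outcome]·c. Its possible users are arranged in *slots* j = 1,…,h+k.

- For j ≤ h, the resource lies in strategy ℓ of player (T_j,v_j,β_j(ℓ)) whenever j ∈ χ(π_{v_j r}(ℓ)).
- For j > h, it lies in strategy 0 of player (T_j,v_j,q_j).

These games are bounded and have polynomial size. Each player's strategies are disjoint, because different slots have different levels and each β_j is injective.

### 5.2 The YES case

Let ℓ* satisfy all edges. For u ∈ {0,1}^N, let player (t,v,q) play ℓ*(v) if u_t = 1 and strategy 0 otherwise. A resource then has load

$$\sum_{j\in\chi(\ell^*(r))}u_{T_j}+\sum_{j=h+1}^{h+k}(1-u_{T_j}).$$

For u = (1,…,1) this load is o, so the social cost is Z+Σγ_t = Z+O(ξ).

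The potential of the profile given by u has the form W(u) = E g(u_T)+Σγ_tu_t. Here g is multi-affine, depends only on the template and h, and satisfies g(p,…,p) = H(p). Let u* minimize W over {0,1}^N.

*The profile given by u\* is a Nash equilibrium.* By biregularity, for a player of level t, the cost of her correct label minus the cost of strategy 0 equals

$$\frac{W(1,u^*_{-t})-W(0,u^*_{-t})}{|U|Q}.$$

So she plays the better of these two strategies.

No other label ℓ is cheaper than the correct one. To see this, condition on τ, T, r and her slot j. For either label, the resource belongs to the strategy with probability o/h. Given that it does, consider the set χ(ℓ*(r))∖{j}.

- For the correct label, it is a uniform (o−1)-subset of [h]∖{j}.
- For ℓ, it is a uniform subset of size o−1 or o, so it can be coupled to contain the former set.

The congestion caused by other players is thus stochastically at least as large under ℓ. The private costs are equal.

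*It is cheap if the template is stable.* We have W(u*) ≤ W(1,…,1) = H(1)+O(ξ). Lemma 6(b), applied to u*, gives a probability measure ν with ∫H dν ≤ H(1)+O(ξ). Stability implies ∫(1−p)dν = O(ξ). Therefore Pr[u*_{T_j} = 0] = O(ξ) for each j.

Loads are at most M, so the social cost is at most Z+O(ξ). The implied constants depend only on the template and h. Fix ξ so that these errors are at most ε.

### 5.3 The NO case

Fix any profile s. Let u_t(r) be the probability that (t,v,q) plays a label, for a uniform neighbor v of r and a uniform q. Put S = E_r Σ_t u_t(r).

A resource has load at least k unless one of its slots j > h is vacant. By a union bound,

$$SC(s)\ge A(1-S).\tag{5}$$

We will choose λ so that

$$R:=\sum_i\lambda_{\mathrm{level}(i)}\big(C_i(s)-C_i(0,s_{-i})\big)\ge S-\varepsilon',\tag{6}$$

with ε′ as small as desired. Together, (5) and (6) give (4) with μ_i = A·λ_{level(i)}.

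Let Y_j be the load contributed by slot j. Put X = ΣY_j and X_{−j} = X−Y_j. Then

$$R=\sum_\tau w_\tau\,\mathbb E\Big[\sum_{j\le h}\lambda_{T_j}Y_j\,c(X)-\sum_{j>h}\lambda_{T_j}(1-Y_j)\,c(X_{-j}+1)\Big]+\sum_t\lambda_t\gamma_t\,\mathbb E_r u_t(r).\tag{7}$$

To estimate (7), we make two changes to the experiment.

*First change: make each β_j a uniform function.* This changes (7) by O(1/Q), with a constant that depends on the earlier parameters.

For j ≤ h, let Λ_j be the set of labels ℓ such that (T_j,v_j,β_j(ℓ)) plays ℓ. Put Λ = Σ_j|Λ_j|. Given T, r and the v_j, the variable Λ is a sum of independent Bernoulli variables, with total mean m ≤ h. By (1), its moments are at most those of Poi(m). So

$$\mathbb E\,\Lambda^a=O_{h,d}(m)\qquad(1\le a\le 2d+2).\tag{8}$$

*Second change: give each slot its own independent copy of χ.* If the sets π_{v_j r}(Λ_j) are pairwise disjoint, this does not affect the conditional law of the Y_j.

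For two slots j ≠ l, the expected number of pairs in Λ_j×Λ_l with equal projections is at most η. Indeed, fix T and define a random partial labeling:

- give v the label, if any, played by a random copy (T_j,v,q);
- give r the projection of the label, if any, played by (T_l,v′,q′), for an independent random neighbor v′ and copy q′.

The expected number of pairs equals the expected fraction of edges this labeling satisfies.

Disjointness therefore fails with probability at most h²η. The bracket in (7) is O(λ_max(1+Λ)^{d+1}). By (8) and Cauchy–Schwarz, the second change alters (7) by O(λ_max√η). The constant here does not depend on the alphabets.

*Estimating the modified expression.* Condition on τ, T and r, and write u_t = u_t(r). The Y_j are now independent. For j ≤ h, EY_j = o·u_{T_j}/h. For j > h, Y_j is Bern(1−u_{T_j}).

For j ≤ h, we have Y_j c(X) ≥ Y_j c(X_{−j}+1). Since c is convex, (1) gives

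$$\mathbb E[Y_j\,c(X)]\ \ge\ \frac oh\,u_{T_j}\,\mathbb E\,c(X_{-j}+1)\ \ge\ u_{T_j}\,\partial_jf_\tau(u_T).$$

For j > h, deleting the load of the first h slots lowers c(X_{−j}+1) by O(Λ^d). By (8), this has expectation O(Σ_{l≤h} u_{T_l}). After the deletion, the expected cost is at most −∂_j f_τ(u_T). The first h slots all have levels below T_j, so

$$-\mathbb E[(1-Y_j)\,c(X_{-j}+1)]\ \ge\ u_{T_j}\,\partial_jf_\tau(u_T)-O\Big(\sum_{t'<T_j}u_{t'}\Big).$$

Summing these bounds, the modified expression is at least

$$\mathbb E_r\sum_t\lambda_t\Big(u_t\,\partial_tV(u)-C_1\sum_{t'<t}u_{t'}\Big),\tag{9}$$

where C_1 depends only on the template and h.

By Lemma 7, compactness and the Lipschitz continuity of ∂_tV, there are δ, C_2 > 0 depending only on V with

$$u_t\,\partial_tV(u)\ge\delta u_t-C_2\sum_{t'<t}u_{t'}.$$

Choose λ_N,…,λ_1 in turn so that δλ_t ≥ 1+(C_1+C_2)Σ_{t′>t}λ_{t′}. Then (9) is at least S.

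Finally take η small and then Q large. This proves (6), and with it Proposition 8. ∎

## 6. Embedding into a network

Simply joining the resources of each strategy into a path would create unintended routes. We prevent them by laying out copies of the game on a grid.

**Proposition 9.** The YES and NO guarantees of Proposition 8 can be achieved by acyclic network games with a bounded number of paths per player.

*Proof.* Start from the game of Proposition 8. Color its players with m = O(1) colors so that the possible users of any resource have distinct colors. Color its resources with K = O(1) colors so that the resources available to any player have distinct colors.

*A coloring of the grid.* In [Γ]^m, a *cylinder intersection* is a set S_1∩…∩S_m, where each S_j is a union of lines in direction j. For every ζ > 0 there are Γ and φ: [Γ]^m → ℤ_K such that:

(i) on every axis-parallel line, φ takes each value Γ/K times;

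(ii) for every cylinder intersection S and every value a, a uniform point y satisfies |Pr[y∈S, φ(y)=a] − Pr[y∈S]/K| ≤ ζ.

To construct φ, identify [Γ] with ℤ_K×[n_0]. Set φ(y) = Σ_j y′_j + ψ(y″), where y′ and y″ are the two components of y and ψ: [n_0]^m → ℤ_K is uniformly random. Property (i) is immediate.

For (ii), fix y′. There are at most 2^{m·n_0^{m−1}} cylinder intersections in [n_0]^m. By Hoeffding's inequality, each violates the bound for a given value with probability at most 2exp(−2ζ²n_0^m). A union bound succeeds for large n_0. The function φ has constant size and can be built into the reduction.

*The network.* For each resource e and each point y with φ(y) equal to the color of e, create an edge (e,y). It has its own two endpoints and cost KΓ^{−m}c_e.

For each player i and each line l in the direction of her color, create a player (i,l) with her own source and sink. For each strategy of i, take the edges (e,y) with e in that strategy and y ∈ l. There is at most one such edge per point. Join them in increasing order along l, from her source to her sink, using zero-cost connectors. An empty strategy becomes a single zero-cost edge.

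*There are no other paths.* A connector between two resource edges increases one coordinate and fixes the rest. So the network is acyclic.

A path for player (i,l) begins and ends on l. Coordinates never decrease, so it stays on l. Every connector it uses therefore belongs to a player of i's color. Suppose its current resource lies in strategy a of player i. No other player of that color can use this resource, and no other strategy of i contains it. So the path continues along a.

*YES case.* Let every (i,l) play i's strategy. Each edge (e,y) then has the load that e had in the original game. By (i), the social cost is unchanged, and all individual costs and deviation costs are multiplied by Γ^{1−m}. So Nash equilibria lift to Nash equilibria.

*NO case.* Write Ξ = Σ_e Ξ_e, where Ξ_e collects the terms of (4) that involve resource e. It depends only on the strategies of the possible users of e. Boundedness gives Σ_e max|Ξ_e| = O(1).

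A network profile defines an original profile s^y at each point y: player i plays the strategy of her copy whose line passes through y. Give each copy of i the weight μ_i. The left side of (4) in the network is then

$$K\sum_e\mathbb E_y\big[\mathbf 1\{\varphi(y)=\mathrm{color}(e)\}\,\Xi_e(s^y)\big].$$

For each e, the strategies of its possible users partition the grid into O(1) cylinder intersections, on each of which Ξ_e(s^y) is constant. By (ii), the displayed quantity is at least

$$\mathbb E_y\,\Xi(s^y)-O(\zeta)\ge A-\varepsilon-O(\zeta).$$

The implied constant does not depend on Γ. Take ζ small and rescale ε. ∎

## 7. The constants

### 7.1 Affine costs

For a single type, let D(p) = (F(p)−F(0))/p. For c = 1 we have D(p) = o−k. For c = x, computing the mean and variance of the load gives

$$D(p)=k(o-k)+o+\tfrac p2\big((o-k)^2-k\big),\qquad H(p)=F(p)-\tfrac12op^2.\tag{10}$$

Put σ = (2√7−5)/6 and r = 3+√7. Then 2σr = ½+σ and σr² = 3/2+σ.

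**Upper bound.** We claim that every type satisfies

$$k\,c(k)+(\tfrac12+\sigma)D(0)+D(1)\le(2+\sigma)\,o\,c(o).$$

For c = 1, the left side is at most (3/2+σ)o. For c = x, the right side minus the left side equals

$$\sigma(k-ro)^2+\tfrac k2-(\tfrac32+\sigma)o.$$

- For o = 0, this is nonnegative.
- For o = 1, it equals σk(k−1) ≥ 0.
- For o ≥ 2, minimizing over real k gives o(r/2−3/2−σ) − 1/(16σ) > 2(1.27)−1.29 > 0.

Summing the claim over an admissible template gives A ≤ (2+σ)Z.

**Lower bound.** Use the following three types, and let n → ∞.

| Type | Weight | Contribution to D(p) |
|---|---|---|
| (x,0,1) | w_0 = (r−1)/2 | w_0(1+p/2) |
| (x,1,1) | w_1 = (r−1)(2r−1)/2 | w_1(1−p/2) |
| (x,⌊rn⌋,n) | 1/n² | r(1−r)+p(r−1)²/2 in the limit |

The contributions sum to zero. So F is constant, and the limit template is admissible. Its ratio is

$$\frac AZ=\frac{w_1+r^2}{r^2-r+1}=2+\frac{r-3}{2(r^2-r+1)}=2+\sigma.$$

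Thus ρ_1 = 2+σ = (7+2√7)/6.

By (10), H(p)−H(1) = r(r−1)(1−p²)/2. So this extremal template is also stable.

### 7.2 Large degree

Write κ = d/ln d, Φ = Φ_{x^d} and Ψ = Ψ_d.

The ratio of consecutive terms of k^d/k! is (1+1/k)^d/(k+1). It decreases in k and equals d^{1/β−1+o(1)} at k ∼ βκ. Since k^d ≤ Φ(k) ≤ k^{d+1}, both sums

$$\Psi=e^{-1}\sum_k\frac{\Phi(k)}{k!},\qquad B_{d+1}=e^{-1}\sum_k\frac{k^{d+1}}{k!}$$

are concentrated on k ∼ κ. Also Φ(k) ∼ k^d uniformly for 1 ≤ k ≤ 2κ. It follows that B_{d+1} ∼ κΨ and Ψ^{1/d} ∼ κ/e.

Hence (d+1)Ψ ∼ B_{d+1} ln d. By (2), it remains to prove ρ_d ≥ (1−o(1))(d+1)Ψ.

Fix ε > 0 and let m = ⌊0.4κ⌋. Use c = x^d and a template with three parts.

- **Part I:** weight e^{−1}/k! on (c,k,1) for each k ≤ m.
- **Part II:** weight ω = Ψ/(√d·m^d) on (c,m,1). Since 0.4 > 1/e, we have ω = o(1).
- **Part III:** weight (1−ε)Ψ/Φ(n) on (c,n,0), in the limit n → ∞.

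Then Z ≤ 1+o(1) and A ≥ (1−ε)(d+1)Ψ. We check admissibility for large d.

Put ψ(p) = min(1,(d+1)p). The contribution of Part III to F(p)−F(0) is

$$-(1-\varepsilon)\Psi\big(1-(1-p)^{d+1}\big)\ge-(1-\varepsilon)\Psi\,\psi(p).$$

For a type in Part I or II, let X = Bin(k,1−p)+Poi(p). Its expected loss satisfies

$$\mathbb E(\Phi(k)-\Phi(X))^+\le\min(\Phi(k),\,pk^{d+1})\le\Phi(k)\,\psi(p).$$

Parts I and II contribute o(Ψ) to F(0), so their weighted losses total o(Ψ)ψ(p). It suffices to show that their weighted gains E(Φ(X)−Φ(k))^+ total at least (1−o(1))Ψψ(p), uniformly in p.

*Case p ≤ 24/m.* In Part II, Pr[X ≥ m+1] ≥ (1−p)^m·p·e^{−p} = Ω(p). Since (1+1/m)^d = d^{2.5−o(1)}, the gain is at least

$$\Omega(p)\,\omega\,(m+1)^d=p\,\Psi\,d^{2-o(1)}\ge\Psi\,\psi(p).$$

*Case 24/m ≤ p ≤ 0.7.* Again use Part II, and let l = ⌈3mp⌉+1. With probability at least ½, the binomial is at least m(1−p)−1. The Poisson variable equals l with probability at least e^{−1}(p/l)^l ≥ e^{−1}d^{−3mp−2}. When both events occur, X ≥ m(1+2p). So

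$$\mathbb E\,\Phi(X)\ge\frac{m^d}{6d^2}\exp\big(d(\ln(1+2p)-1.2p)\big).$$

By concavity and a check at the endpoints, ln(1+2p)−1.2p ≥ 0.05p on [0,0.7]. Also dp ≥ 60 ln d. Hence EΦ(X) ≥ d·m^d/6, and the gain is at least Ψ(√d/6−o(1)) ≥ Ψ.

*Case p ≥ 0.7.* Let P be Poi(1), and let X = Bin(P,1−p)+Poi(p). The pair (P,X) is exchangeable, because each coordinate is a common Poi(1−p) plus an independent Poi(p). So Part I contributes

$$\mathbb E[\Phi(X)\mathbf 1\{P\le m\}]=\mathbb E[\Phi(P)\mathbf 1\{X\le m\}]$$

to F(p). Given any value P ≤ 1.1κ, the variable X has mean at most 0.33κ+1 and variance O(κ). Thus X ≤ m with probability 1−o(1). Part I therefore contributes (1−o(1))Ψ to F(p), and only o(Ψ) to F(0).

The template is admissible for all large d. Since ε was arbitrary, Theorem 3 follows. ∎

## 8. Proof of Theorem 2

**(a)** Apply Proposition 9 to a strict template with A/Z close to ρ_d, using a small error ε′. In the YES case, OPT ≤ Z+ε′. In the NO case, every CCE costs at least A−ε′. The cost of the scheme returned by a (ρ_d−ε)-algorithm would distinguish the two cases.

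**(b)** With a stable template, the YES case has a pure Nash equilibrium of cost at most Z+ε′, and this equilibrium is ex interim persuasive. It therefore suffices to find stable admissible limit templates with ratios approaching ρ′_d. For d = 1, Section 7.1 provides one.

For d ≥ 2, take an admissible template w with Z = 1 and A close to ρ_d. Since EΦ_c(Bin(o,p)) ≥ Φ_c(o)−(1−p)·o·c(o), it satisfies

$$H(p)-H(1)\ge-(1-p).$$

Let w° be the limit template with weight e^{−1}/k! on (x^d,k,1) for every k ≥ 0. It has Z = 1 and A = B_{d+1}. Its F is constant, because the load is Poi(1) for every p.

Its H is EΦ_{x^d}(X), with X = Poi(1−p)+Bern(p). We have EX = 1 and E[X(X−1)] = 1−p². Also Φ_{x^d}(k) ≥ k+(2^d−1)k(k−1)/2, by convexity of x^d. Hence w° satisfies

$$H(p)-H(1)\ge\tfrac12(2^d-1)(1-p).$$

The mixture (1−2^{1−d})w + 2^{1−d}w° is admissible and satisfies H(p)−H(1) ≥ 2^{−d}(1−p). It is therefore stable, and its ratio approaches ρ′_d. ∎

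## References

1. M. Castiglioni, A. Celli, A. Marchesi, N. Gatti. Signaling in Bayesian network congestion games: the subtle power of symmetry. arXiv:2002.05190.
2. G. Christodoulou, E. Koutsoupias. On the price of anarchy and stability of correlated equilibria of linear congestion games. ESA 2005.
3. S. Aland, D. Dumrauf, M. Gairing, B. Monien, F. Schoppmann. Exact price of anarchy for polynomial congestion games. SIAM J. Comput., 2011.
4. T. Roughgarden. Intrinsic robustness of the price of anarchy. J. ACM, 2015.
5. C. Papadimitriou, T. Roughgarden. Computing correlated equilibria in multi-player games. J. ACM, 2008.
6. A. X. Jiang, K. Leyton-Brown. Polynomial-time computation of exact correlated equilibrium in compact games. Games Econ. Behav., 2015.
7. D. Paccagnan, M. Gairing. In congestion games, taxes achieve optimal approximation. Operations Research, 2024. arXiv:2105.07480.
8. I. Caragiannis, M. Flammini, C. Kaklamanis, P. Kanellopoulos, L. Moscardelli. Tight bounds for selfish and greedy load balancing. Algorithmica, 2011.
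9. G. Christodoulou, M. Gairing. Price of stability in polynomial congestion games. ICALP 2013.
10. R. Chandan, D. Paccagnan, J. R. Marden. The unintended consequences of minimizing the price of anarchy in congestion games. arXiv:2107.06331.
11. K. Makarychev, M. Sviridenko. Solving optimization problems with diseconomies of scale via decoupling. J. ACM, 2018.
12. V. Bilò, A. Fanelli, L. Gourvès, C. Tsoufis, C. Vinci. Minimizing Rosenthal's potential in monotone congestion games. arXiv:2408.11489.
13. S. K. Jakobsen, T. B. Sørensen, V. Conitzer. Timeability of extensive-form games. arXiv:1502.03430.
14. U. Feige. A threshold of ln n for approximating set cover. J. ACM, 1998.
15. R. Raz. A parallel repetition theorem. SIAM J. Comput., 1998.
16. L. Babai, N. Nisan, M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. J. Comput. Syst. Sci., 1992.
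17. J. Chuzhoy, V. Guruswami, S. Khanna, K. Talwar. Hardness of routing with congestion in directed graphs. STOC 2007.
18. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1993.
19. C. Zhou, T. H. Nguyen, H. Xu. Algorithmic information design in multi-player games: possibility and limits in singleton congestion. arXiv:2109.12445.
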